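\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\def\N{\mathbb N}
\def\Z{\mathbb Z}
\def\T{\mathbb T}
\def\E{\mathbb E}
\def\PP{\mathcal P}
\def\F{\mathcal F}
\def\G{\mathcal G}
\def\ld{\underline d}

\begin{document}

\title[Pointwise convergence for algebraic nilpotent actions]{Pointwise convergence of multiple ergodic averages of algebraic nilpotent group actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a finitely generated nilpotent group $\Gamma$ act by affine transformations on a compact metrizable group $X$ whose identity component is central, for instance an abelian or a profinite group. We show that for arbitrary polynomial sequences $g_1,\ldots,g_k$ in $\Gamma$ and arbitrary bounded measurable functions, the averages
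\[
\frac1N\sum_{n=1}^N f_1(g_1(n)x)\cdots f_k(g_k(n)x)
\]
converge for Haar almost every $x$. Thus the Furstenberg--Bergelson--Leibman conjecture holds for these actions. The main tool is a uniform theorem of Skolem--Mahler--Lech type for arbitrary groups with a nilpotent group of automorphisms. We also reduce the pointwise conjecture of Huang, Shao and Ye on weakly mixing nilpotent actions to systems of zero entropy, and prove it for actions of completely positive entropy.
\end{abstract}

\maketitle

\section{Introduction}

A statement about the typical point of a dynamical system has two versions, one for category and one for measure. For polynomial orbits of weakly mixing nilpotent actions, Huang, Shao and Ye \cite{HSY} proved the category version and conjectured the measure version. In this paper we prove the measure version for algebraic actions, where it turns out that no mixing hypothesis is needed for convergence, and for actions of completely positive entropy.

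\subsection{Main results}\
\medskip

Throughout, $\Gamma$ is a finitely generated nilpotent group. A \emph{$\Gamma$-polynomial} is a sequence
\[
g(n)=T_1^{p_1(n)}\cdots T_d^{p_d(n)},
\]
where $T_j\in\Gamma$ and the $p_j$ are polynomials with $p_j(\Z)\subseteq\Z$. We say that $\Gamma$-polynomials $g_1,\ldots,g_k$ are \emph{non-degenerate} if $g_i(0)=e$ for all $i$ and none of the sequences $g_i$ and $g_ig_j^{-1}$ $(i\ne j)$ is constant. Given a measure preserving system $(X,\mu,\Gamma)$, put
\begin{equation}\label{avg}
A_N(f_1,\ldots,f_k)(x)=\frac1N\sum_{n=1}^N\prod_{i=1}^k f_i(g_i(n)x).
\end{equation}
The Furstenberg--Bergelson--Leibman conjecture \cite[Section 5.5]{BL02} asserts that \eqref{avg} converges almost everywhere for all $f_i\in L^\infty(\mu)$. The conjecture in \cite{HSY} is the case in which every $T\ne e$ is weakly mixing and the $g_i$ are non-degenerate. The predicted limit is then $\prod_i\int f_i\,d\mu$.

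A transformation of a compact group $X$ is \emph{affine} if it has the form $x\mapsto a\,\alpha(x)$ with $a\in X$ and $\alpha$ a continuous automorphism.

\begin{thm}\label{main}
Let $X$ be a compact metrizable group whose identity component is central, let $\mu$ be its Haar measure, and let $\Gamma$ act on $X$ by affine transformations. Then for all $k\in\N$, all $\Gamma$-polynomials $g_1,\ldots,g_k$ and all $f_1,\ldots,f_k\in L^\infty(\mu)$, the averages \eqref{avg} converge $\mu$-almost everywhere.
\end{thm}

Every compact abelian and every profinite metrizable group is allowed. The action need not be ergodic, and there is no condition on the polynomials. The theorem applies to commuting toral automorphisms, to the $\times2,\times3$ solenoid, to Ledrappier's system \cite{Led}, to group shifts over finite non-abelian groups, and to the dual of any countable module over the group ring of the Heisenberg group. It also passes to factors.

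The second result holds for general systems.

\begin{thm}\label{pinsker}
Suppose that $\Gamma$ is torsion-free and acts freely and ergodically on a standard probability space $(X,\mu)$, with Pinsker $\sigma$-algebra $\Pi$. If $g_1,\ldots,g_k$ are non-degenerate and $f_1,\ldots,f_k\in L^\infty(\mu)$, then
\[
A_N(f_1,\ldots,f_k)-A_N\big(\E(f_1|\Pi),\ldots,\E(f_k|\Pi)\big)\longrightarrow0\quad\text{$\mu$-almost everywhere.}
\]
\end{thm}

Combining the two theorems gives the following case of the conjecture in \cite{HSY}.

\begin{cor}\label{cor}
Let $\Gamma$ act on a standard probability space $(X,\mu)$ so that every $T\ne e$ is weakly mixing. Assume that the Pinsker factor is trivial or, more generally, is a factor of a system as in Theorem \ref{main}. Then for non-degenerate $g_1,\ldots,g_k$ and $f_1,\ldots,f_k\in L^\infty(\mu)$,
\[
A_N(f_1,\ldots,f_k)\longrightarrow\prod_{i=1}^k\int f_i\,d\mu\quad\text{$\mu$-almost everywhere.}
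\]
If $X$ is a compact metric space and $\mu$ is a Borel measure, then for almost every $x$ the sequence $(g_1(n)x,\ldots,g_k(n)x)$ is equidistributed for $\mu^{\otimes k}$.
\end{cor}

We do not prove either conjecture for arbitrary systems. By Theorem \ref{pinsker}, what remains of the conjecture in \cite{HSY} concerns systems of zero entropy.

\subsection{Earlier results on multiple ergodic averages}\
\medskip

The averages \eqref{avg} always converge in $L^2$, by Walsh's theorem \cite{W}. In the weakly mixing case the limit was found by Bergelson and Leibman \cite{BL96} for abelian groups and by Leibman \cite{L98} for nilpotent groups.

One group of pointwise results holds for all systems and restricts the iterates. For one function there are the theorems of Bourgain \cite{B89} for $\Z$, of Ionescu, Magyar, Mirek and Szarek \cite{IMMS} for step two, and of Song \cite{Song} for every step. For several functions there are Bourgain's double recurrence theorem \cite{B90} and the theorems for polynomials of distinct degrees in \cite{KMT,KMPWW}.

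A second group restricts the system. For arithmetic progressions of any length, convergence holds in distal systems \cite{HSY2} and, according to the recent preprint \cite{OAI}, for mixing transformations. For arbitrary polynomials it holds on nilmanifolds \cite{L05} and in K-systems. The latter is due to Derrien and Lesigne \cite{DL} for $\Z$ and to Xiao \cite{X} for $\Z^d$, and both papers reduce the problem to the Pinsker factor. Theorem \ref{pinsker} is the nilpotent version of their results. Its proof uses their idea of orthogonality with respect to a past.

Theorem \ref{main} is not within reach of entropy. Once the rank is at least two, many weakly mixing algebraic actions have zero entropy, and even the mixing ones may fail to be mixing of order three \cite{Led,Sch}. For mixing $\Z^d$-actions on connected abelian groups, multiple correlations are controlled by theorems on $S$-unit equations \cite{SW}. Our proof uses no Diophantine input and no structure theory of modules.

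\subsection{Strategy of the proofs and further results}\
\medskip

When the $f_i$ are characters, the $n$-th term of \eqref{avg} is a multiple of a character. The problem is then to understand how often one character can occur. This is a question about the zeros of a polynomial-exponential sequence in a module, and we answer it in a form that also covers non-abelian groups.

Let $\Gamma$ act on an arbitrary group $X$ by automorphisms $\alpha_\gamma$. Let $\varphi_i\colon X\to L_i$ $(1\le i\le m)$ be homomorphisms, $H$ a subgroup of $L_1\times\cdots\times L_m$, and $g_1,\ldots,g_m$ sequences in $\Gamma$. We call
\begin{equation}\label{rel}
Z=\Big\{n\in\Z:\ \big(\varphi_i(\alpha_{g_i(n)}x)\big)_{1\le i\le m}\in H\ \text{ for all }x\in X\Big\}
\end{equation}
a \emph{relation set}. Write $\ld(Z)=\liminf_N|Z\cap[1,N]|/N$.

\begin{thm}\label{sml}
Let $Z$ be a relation set defined by $m$ $\Gamma$-polynomials whose exponents have degree at most $D$. There are constants $c,B,N_0>0$, depending only on $m$, $D$ and the nilpotency class of $\Gamma$, with the following properties.
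\begin{enumerate}
\item For all integers $1\le M\le N$, all but at most $4M^{-c}N$ of the elements $n\in Z\cap[1,N]$ satisfy $n+h\Z\subseteq Z$ for some $1\le h\le M$.
\item For all $N\ge N_0$,
\[
\frac{|Z\cap[1,N]|}{N}\le B\,\ld(Z)+\frac1{(\log N)^2}.
\]
\end{enumerate}
\end{thm}

Taking $M=N$ in (1), a relation set is a union of full arithmetic progressions, apart from $O(N^{1-c})$ elements up to $N$. For linear recurrences, the Skolem--Mahler--Lech theorem and Derksen's theorem \cite{Der} describe the exceptional set much more precisely. What matters here is that the constants do not depend on $X$, $\varphi_i$ or $H$.

Part (1) is proved by Bergelson's PET-induction \cite{Be87}, as adapted to nilpotent groups by Leibman \cite{L94}. The van der Corput inequality is replaced by an exact identity for subgroups of a product, the one behind Goursat's lemma. The induction can therefore be run backwards: a finite cube in $Z$ forces an infinite progression in $Z$.

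Part (2) is not a formal consequence of (1), because the density of a union of progressions may oscillate, as in Besicovitch's example \cite{Bes}. A second induction shows that the maximal progressions through a point cannot form a large sunflower. The Erd\H os--Rado lemma then bounds their overlap.

With (2) in hand, \eqref{avg} splits into a part that converges uniformly and a part that is small enough in $L^2$ for the Borel--Cantelli lemma.

\subsection{Organization of the paper}
Section \ref{s2} collects the known results that we use. Section \ref{s3} sets up a PET-induction of uniformly bounded length. Section \ref{s4} goes through the argument in a simple case. Section \ref{s5} contains the proofs of all the results stated above.

\section{Preliminary}\label{s2}

\subsection{Norm convergence and the maximal inequality}\
\medskip

\begin{thm}\label{norm}
For every measure preserving system $(X,\mu,\Gamma)$, all $\Gamma$-polynomials $g_i$ and all $f_i\in L^\infty(\mu)$, the averages \eqref{avg} converge in $L^2(\mu)$ \cite{W}. If every $T\neq e$ is weakly mixing and the $g_i$ are non-degenerate, the limit is $\prod_i\int f_i\,d\mu$ \cite[Theorem 11.15]{L98}.
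\end{thm}

\begin{thm}[{\cite[Theorem 1.1]{Song}}]\label{max}
Let $g(n)=T_1^{p_1(n)}\cdots T_d^{p_d(n)}$ be a $\Gamma$-polynomial with $\deg p_j\le D$. For every measure preserving system $(X,\mu,\Gamma)$ and every $f\in L^2(\mu)$,
\[
\Big\|\sup_N\frac1N\sum_{n=1}^N|f|\circ g(n)\Big\|_2\le C\|f\|_2,
\]
where $C$ depends only on $d$, $D$ and the nilpotency class of $\Gamma$.
\end{thm}

In \cite{Song} the exponents have integer coefficients and vanish at $0$. To obtain integer coefficients, split $n$ into residue classes modulo $D!$. To remove the constant terms, write
\[
T_1^{p_1(n)}\cdots T_d^{p_d(n)}=S_1^{p_1(n)-p_1(0)}\cdots S_d^{p_d(n)-p_d(0)}g(0),
\]
where $S_j$ is a suitable conjugate of $T_j$. Theorem \ref{max} is not needed for Theorem \ref{main} when the $f_i$ are continuous.

\subsection{Compact groups}\label{pw}\
\medskip

Let $X$ be a compact metrizable group. For an irreducible unitary representation $\sigma$, let $E_\sigma$ be the span of its matrix coefficients and $P_\sigma$ the orthogonal projection onto $E_\sigma$. By the Peter--Weyl theorem, $L^2(X)$ is the orthogonal sum of the countably many spaces $E_\sigma$, and their linear span is dense in $C(X)$. Schur orthogonality and the Cauchy--Schwarz inequality give
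\begin{equation}\label{sup}
\|u\|_\infty\le(\dim\sigma)\|u\|_2\qquad(u\in E_\sigma).
\end{equation}

If $\Gamma$ acts by affine maps $\gamma x=a_\gamma\alpha_\gamma(x)$, then $\gamma\mapsto\alpha_\gamma$ is an action by automorphisms. Moreover, $f\in E_\pi$ implies $f\circ\gamma\in E_{\pi\circ\alpha_\gamma}$.

\subsection{Entropy}\
\medskip

The \emph{Pinsker $\sigma$-algebra} $\Pi$ of an action of an amenable group is the largest invariant $\sigma$-algebra of zero entropy. The system has completely positive entropy relative to $\Pi$. For a finite partition $\xi$ and $F\subseteq\Gamma$, write $\xi_F=\bigvee_{\gamma\in F}\gamma^{-1}\xi$. We say that $F$ is \emph{$K$-separated} if $st^{-1}\notin K$ for all distinct $s,t\in F$. We need the relative form of the uniform mixing theorem of Rudolph and Weiss.

\begin{thm}[\cite{RW,Dan}]\label{rw}
Let a countably infinite amenable group $\Gamma$ act freely and ergodically on a standard probability space. For every finite partition $\xi$ and every $\epsilon>0$ there is a finite set $K\subseteq\Gamma$ such that
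\[
H(\xi_F|\Pi)\ge|F|\big(H(\xi|\Pi)-\epsilon\big)
\]
for every finite $K$-separated set $F\subseteq\Gamma$.
\end{thm}

\subsection{Two useful lemmas}\
\medskip

\begin{lem}\label{lac}
Let $(\psi_n)$ be a uniformly bounded sequence of measurable functions and let $A_N=\frac1N\sum_{n=1}^N\psi_n$. Suppose that $A_N=U_N+V_N$, where $U_N$ converges almost everywhere and $\|V_N\|_2^2=O((\log N)^{-2})$. Then $A_N$ converges almost everywhere to $\lim U_N$.
\end{lem}

\begin{proof}
Fix $\lambda>1$ and put $N_j=\lfloor\lambda^j\rfloor$. Then $\sum_j\|V_{N_j}\|_2^2<\infty$, so $A_{N_j}\to\lim U_N$ almost everywhere. For $N_j\le N<N_{j+1}$ we have
\[
|A_N-A_{N_j}|\le2\sup_n\|\psi_n\|_\infty\Big(1-\frac{N_j}{N_{j+1}}\Big).
\]
Now let $\lambda$ decrease to $1$ along a sequence.
\end{proof}

\begin{lem}[Erd\H os--Rado \cite{ER}]\label{sun}
For all $w$ and $r$ there is $B_0$ with the following property. Any collection of more than $B_0$ distinct sets, each with at most $w$ elements, contains $r$ sets whose pairwise intersections all coincide.
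\end{lem}

\section{Nilpotent groups and PET-induction}\label{s3}

\subsection{Groups of polynomial sequences}\
\medskip

Let $\Gamma=\Gamma_1\supseteq\Gamma_2\supseteq\cdots\supseteq\Gamma_{t+1}=\{e\}$ be the lower central series, and fix $D\ge1$. Put $G_0=\Gamma$ and $G_i=\Gamma_{\lceil i/D\rceil}$ for $i\ge1$. Then $[G_i,G_j]\subseteq G_{i+j}$, and $G_s=\{e\}$ for $s=tD+1$.

For $g\colon\Z\to\Gamma$ write $\partial_hg(n)=g(n+h)g(n)^{-1}$. Let $\PP_j$ be the set of sequences $g$ such that $\partial_{h_1}\cdots\partial_{h_i}g$ takes values in $G_{i+j}$ for all $i\ge0$ and all $h_1,\ldots,h_i\in\Z$. By the Lazard--Leibman theorem (\cite{L02}, \cite[Appendix B]{GTZ}), applied to the filtration $(G_{i+j})_{i\ge0}$, each $\PP_j$ is a group under pointwise multiplication. By definition,
\begin{equation}\label{chain}
\PP_0\supseteq\PP_1\supseteq\cdots\supseteq\PP_s=\{e\},\qquad\partial_h\PP_j\subseteq\PP_{j+1}.
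\end{equation}
If $\deg p\le D$, then $T^{p(n)}$ belongs to $\PP_0$. Hence $\PP_0$ contains every $\Gamma$-polynomial whose exponents have degree at most $D$.

\subsection{Systems and weight vectors}\
\medskip

Write $g\sim_jg'$ if $g'g^{-1}\in\PP_j$. This is an equivalence relation on $\PP_0$, and it is preserved by right multiplication.

A \emph{system} is a finite family $A=(g_i)_{i\in I}$ in $\PP_0$ together with a base index $b\in I$. Repetitions are allowed. For $0\le j<s$, let $w_j$ be the number of $\sim_{j+1}$-classes that meet the set
\[
\{g_i:\ g_i\sim_jg_b,\ g_i\not\sim_{j+1}g_b\}.
\]
The \emph{weight vector} of the system is $w=(w_0,\ldots,w_{s-1})$. We order weight vectors lexicographically, with $w_0$ most significant. This is a well-ordering.

We have $w=0$ exactly when all the $g_i$ are equal. Multiplying all the $g_i$ on the right by one element of $\PP_0$ does not change $w$.

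\subsection{PET-induction}\
\medskip

\begin{lem}\label{pet}
Let $A$ be a system with $g_b=e$ and $w\ne0$, and put $I'=\{i:g_i\ne e\}$. For $h\in\Z$, let $A^h$ be the family formed by the sequences $g_i$ and $g_i(\cdot+h)$ with $i\in I'$. Then $A^h\subseteq\PP_0$, and for a suitable base its weight vector is smaller than $w$.
\end{lem}

\begin{proof}
Say that $g$ has \emph{level} $l$ if $g\in\PP_l\setminus\PP_{l+1}$. Thus $w_l$ counts the $\sim_{l+1}$-classes of the members of $A$ of level $l$. If $g_i$ has level $l$, then $g_i(\cdot+h)\sim_{l+1}g_i$ by \eqref{chain}. So $g_i(\cdot+h)$ has the same level and lies in the same class.

Let $j$ be the largest level that occurs, and take as the new base a member $g$ of level $j$. For $l<j$ we have $g\sim_{l+1}e$, so the $l$-th entry of the weight vector does not change.

The members of $A^h$ that are $\sim_j$-equivalent to $g$ are exactly those of level $j$. They occupy $w_j$ classes for $\sim_{j+1}$, and one of these is the class of $g$. So the $j$-th entry becomes $w_j-1$.
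\end{proof}

The family $A^h$ has at most $2|I|$ members, so the entries of its weight vector are at most $2|I|$. Only finitely many such vectors exist. This will make the length of the induction independent of the shifts $h$.

\section{Outline of the proof of Theorem \ref{main}}\label{s4}

This section is an illustration and is not used later. Let $T$ and $S$ be commuting automorphisms of an abelian group, and consider
\[
F(n)=m_0+T^nm_1+S^nm_2 .
\]
Such sequences arise from $k=2$, $g_1(n)=T^n$ and $g_2(n)=S^n$, with $m_0,m_1,m_2$ in the dual group. The zero set can be infinite and yet contain no infinite progression. In Ledrappier's module $\mathbb F_2[x^{\pm1},y^{\pm1}]/(1+x+y)$, the positive zeros of $1+x^n+y^n$ are the powers of $2$.

Suppose that $h_1\mid h_2$ and that $F$ vanishes at $a$, $a+h_1$, $a+h_2$ and $a+h_1+h_2$. Put $R=ST^{-1}$ and
\[
G(n)=T^{-n}\big(F(n+h_2)-F(n)\big)=m_1'+R^nm_2',
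\]
where $m_1'=(T^{h_2}-1)m_1$ and $m_2'=(S^{h_2}-1)m_2$. Since $G(a)=G(a+h_1)=0$, we get $R^{h_1}m_2'=m_2'$. Hence $G$ vanishes on $a+h_1\Z$. This says that $F$ has period $h_2$ on $a+h_1\Z$, and so $F$ vanishes on $a+h_2\Z$.

Any subset of $[1,N]$ with at least $N^{1-c}$ elements contains such a configuration of four points, if $c$ is small and $N$ is large. So a character either occurs very rarely among the terms of \eqref{avg}, or it occurs along full progressions. The rare characters contribute little in $L^2$, by orthogonality.

For the other characters we need to know that the frequency up to time $N$ is bounded by a constant multiple of the limiting frequency. The limiting frequencies are summable, so dominated convergence then applies. This bound is Theorem \ref{sml}(2).

\section{Proofs of the main theorems}\label{s5}

\subsection{Some lemmas on relation sets}\
\medskip

In this subsection the sequences $g_i$ in \eqref{rel} may be arbitrary elements of $\PP_0$, and we regard them as a system. Multiplying all of them on the right by some $u\in\PP_0$ does not change $Z$, because $\alpha_{u(n)}$ is a bijection of $X$. In particular, if $w=0$ then $Z$ is either empty or all of $\Z$.

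\begin{lem}\label{diff}
Let $Z$ be a relation set defined by a system with at most $m$ members and weight vector $w\ne0$. For every $h\in\N$ there is a relation set $Z^h$, defined by a system with at most $2m$ members and a smaller weight vector, such that
\begin{enumerate}
\item $Z\cap(Z-h)\subseteq Z^h$;
\item if $n\in Z^h$, then $n\in Z$ if and only if $n+h\in Z$.
\end{enumerate}
\end{lem}

\begin{proof}
We may assume that $g_b=e$. Let $I'$ be as in Lemma \ref{pet}, and put
\[
L=\prod_{i\notin I'}L_i,\qquad L'=\prod_{i\in I'}L_i,
\]
\[
\varphi(x)=(\varphi_i(x))_{i\notin I'},\qquad\Phi_n(x)=\big(\varphi_i(\alpha_{g_i(n)}x)\big)_{i\in I'}.
\]
Then $H$ is a subgroup of $L\times L'$, and $n\in Z$ means that $(\varphi(x),\Phi_n(x))\in H$ for all $x$. The set
\[
H^*=\{(u,v)\in L'\times L':\ (l,u)\in H\text{ and }(l,v)\in H\text{ for some }l\in L\}
\]
is a subgroup of $L'\times L'$. Define
\[
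Z^h=\{n\in\Z:\ (\Phi_n(x),\Phi_{n+h}(x))\in H^*\text{ for all }x\in X\}.
\]
This is a relation set for the family $A^h$, which has a smaller weight vector by Lemma \ref{pet}. Property (1) follows by taking $l=\varphi(x)$.

For (2), let $(u,v)\in H^*$, so that $(l,u),(l,v)\in H$ for some $l$. For every $l'\in L$,
\[
(l',v)=(l',u)\,(l,u)^{-1}\,(l,v).
\]
Hence $(l',u)\in H$ if and only if $(l',v)\in H$. Apply this with $l'=\varphi(x)$, $u=\Phi_n(x)$ and $v=\Phi_{n+h}(x)$.
\end{proof}

\begin{prop}\label{closure}
There is an integer $r\ge2$, depending only on $s$ and $m$, such that the following holds for every relation set $Z$ defined by at most $m$ sequences in $\PP_0$ and every $a\in\Z$.
\begin{enumerate}
\item[(a)] Let $h_1\mid h_2\mid\cdots\mid h_r$ be positive integers. If
\[
a+\{0,h_1\}+\cdots+\{0,h_r\}\subseteq Z,
\]
then $a+h_r\Z\subseteq Z$.
\item[(b)] Let $q_1,\ldots,q_r$ be positive integers with $\gcd(q_i,q_j)=q$ for all $i\ne j$. If $a+q_i\Z\subseteq Z$ for every $i$, then $a+q\Z\subseteq Z$.
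\end{enumerate}
\end{prop}

\begin{proof}
Both statements remain true when $r$ is increased. We show by induction on $w$ that for every $m$ there is a number $r(w,m)$ that works for all systems with weight vector $w$ and at most $m$ members. This is enough, because only finitely many weight vectors occur for a given $m$.

For $w=0$ take $r(0,m)=2$. For $w\neq0$ put
\[
r=r(w,m)=1+\max_{w'}r(w',2m),
\]
where $w'$ runs over the finitely many vectors smaller than $w$ whose entries are at most $2m$. Then for every $h$, the set $Z^h$ satisfies (a) and (b) with $r-1$ in place of $r$.

(a) Let $h=h_r$. By Lemma \ref{diff}(1),
\[
a+\{0,h_1\}+\cdots+\{0,h_{r-1}\}\subseteq Z^h.
\]
Hence $Z^h\supseteq a+h_{r-1}\Z\supseteq a+h\Z$. Since $a\in Z$, repeated use of Lemma \ref{diff}(2) gives $a+h\Z\subseteq Z$.

(b) Let $h=\operatorname{lcm}(q_1,\ldots,q_{r-1})$. For $i<r$ the progression $a+q_i\Z$ lies in $Z\cap(Z-h)\subseteq Z^h$. Hence $a+q\Z\subseteq Z^h$. Since $q\mid h$, Lemma \ref{diff}(2) shows that $Z\cap(a+q\Z)$ is invariant under translation by $\pm h$. This set contains $a+q_r\Z$, and therefore it contains $a+\gcd(q_r,h)\Z$. Finally,
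\[
\gcd(q_r,h)=\operatorname{lcm}_{i<r}\gcd(q_r,q_i)=q .\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{sml}}\
\medskip

Let $r$ be given by Proposition \ref{closure}, and put $c=2^{-r}$.

\subsubsection{Proof of (1)}
We use a version of Szemer\'edi's cube lemma \cite{Sz} in which each step divides the next. Let $S$ be the set of $n\in Z\cap[1,N]$ for which there is no $1\le h\le M$ with $n+h\Z\subseteq Z$. Put $\eta=M^{-c}$, and suppose that $|S|\ge4\eta N$.

We construct positive integers $1=h_0\mid h_1\mid\cdots\mid h_r$ and sets
\[
S_0=S,\qquad S_{j+1}=S_j\cap(S_j-h_{j+1}),
\]
such that
\[
h_j\le\eta^{1-2^j},\qquad|S_j|\ge4\eta^{2^j}N .
\]
Suppose that this has been done up to some $j<r$. Put $K=\lceil\eta^{-2^j}\rceil$, so that $K|S_j|\ge4N$ and
\[
(K-1)h_j\le\eta^{1-2^{j+1}}\le M\le N.
\]
The $K$ sets $S_j-th_j$ with $0\le t<K$ therefore lie in an interval of $2N$ integers. By the Cauchy--Schwarz inequality,
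\[
\sum_{t,t'}\big|(S_j-th_j)\cap(S_j-t'h_j)\big|\ge\frac{K^2|S_j|^2}{2N}.
\]
The terms with $t=t'$ contribute $K|S_j|\le K^2|S_j|^2/(4N)$. So some term with $t\ne t'$ is at least $|S_j|^2/(4N)\ge4\eta^{2^{j+1}}N$. Take $h_{j+1}=|t-t'|h_j$. This completes the construction.

Choose $a\in S_r$. Then $a+\{0,h_1\}+\cdots+\{0,h_r\}\subseteq S\subseteq Z$. Proposition \ref{closure}(a) gives $a+h_r\Z\subseteq Z$. Since $h_r\le M$, this contradicts $a\in S$. \qed

\subsubsection{Proof of (2)}
Put $\kappa=3/c$ and
\[
M=\lfloor(\log N)^\kappa\rfloor,\qquad y=(\log N)^{1/2},\qquad Q=\prod_{p\le y}p^{\lfloor\log M/\log p\rfloor},
\]
where $p$ runs over primes. Then $Q\le M^y$. So there is $N_0$, depending only on $c$, such that for $N\ge N_0$ we have $y>1$ and
\begin{equation}\label{sizes}
QM\le N,\qquad4M^{-c}\le(\log N)^{-2}.
\end{equation}

Let $\mathcal U$ be the set of positive integers $u\le M$ with no prime factor $p\le y$. It is closed under taking divisors. Every $1\le h\le M$ divides $Qu$ for some $u\in\mathcal U$. Since $M\le y^{2\kappa}$, each $u\in\mathcal U$ has at most $2\kappa$ prime factors, counted with multiplicity.

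Consider the finitely many progressions of the form $a+Qu\Z$, with $u\in\mathcal U$, that are contained in $Z$. Let $\mathcal A$ be the set of those that are maximal under inclusion. By part (1) and \eqref{sizes}, the members of $\mathcal A$ cover all but at most $N(\log N)^{-2}$ elements of $Z\cap[1,N]$.

\medskip
\noindent{\bf Claim:} {\it each integer lies in at most $B_0$ members of $\mathcal A$, where $B_0$ is the constant of Lemma \ref{sun} for $w=\lfloor2\kappa\rfloor$ and $r$.}
\medskip

The members of $\mathcal A$ through a point $a$ have the form $a+Qu\Z$ with distinct values of $u$. Associate with $u$ the set of prime powers that divide it. This set determines $u$ and has at most $2\kappa$ elements. Intersection of these sets corresponds to taking greatest common divisors.

If the claim fails at $a$, Lemma \ref{sun} gives distinct $u_1,\ldots,u_r$ among these values and $u_0\in\mathcal U$ with $\gcd(u_i,u_j)=u_0$ for all $i\ne j$. Proposition \ref{closure}(b), applied to $q_i=Qu_i$, gives $a+Qu_0\Z\subseteq Z$. By maximality, $u_i=u_0$ for every $i$. This is impossible because $r\ge2$, and the claim follows.

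\medskip

Let $q(P)$ be the common difference of $P\in\mathcal A$. By the claim, $\sum_{P\in\mathcal A}1_P\le B_01_Z$. Taking lower densities,
\[
\sum_{P\in\mathcal A}\frac1{q(P)}\le B_0\,\ld(Z).
\]
By \eqref{sizes} we have $q(P)\le N$, so $|P\cap[1,N]|\le2N/q(P)$. Summing over $P$ proves (2) with $B=2B_0$. \qed

\subsection{Proof of Theorem \ref{main}}\
\medskip

We first treat functions $f_i\in E_{\pi_i}$ with $\|f_i\|_\infty\le1$, where $\pi_1,\ldots,\pi_k$ are irreducible. Put
\[
\psi_n=\prod_{i=1}^kf_i\circ g_i(n),\qquad\rho_n=\bigotimes_{i=1}^k\pi_i\circ\alpha_{g_i(n)},\qquad\Delta=\prod_{i=1}^k\dim\pi_i .
\]
For an irreducible representation $\sigma$, let $Z_\sigma$ be the set of $n$ such that $\sigma$ occurs in $\rho_n$. By Subsection \ref{pw}, $\psi_n$ is a linear combination of matrix coefficients of $\rho_n$. Hence $P_\sigma\psi_n=0$ unless $n\in Z_\sigma$.

From now on we consider only those $\sigma$ with $Z_\sigma\ne\emptyset$. They satisfy $\dim\sigma\le\Delta$, and each $n$ lies in at most $\Delta$ of the sets $Z_\sigma$.

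\subsubsection{Claim: each $Z_\sigma$ is a union of at most $R$ relation sets, with $R$ independent of $\sigma$}\
\medskip

Let $\pi$ be irreducible. The identity component $X^0$ is central, so it acts by scalars, by Schur's lemma. The image of $\pi$ in the projective unitary group is therefore a compact Lie group that is a quotient of the profinite group $X/X^0$. Such a group is finite. Denote its order by $\nu(\pi)$, and put $\nu=\prod_{i=1}^k\nu(\pi_i)$.

For each $n$, a subgroup of $X$ of index at most $\nu$ acts by scalars in $\rho_n$. Hence $\nu(\sigma)\le\nu$.

Put $\pi_0=\bar\sigma$, $g_0\equiv e$ and $L_i=\pi_i(X)$ for $0\le i\le k$. Then $n\in Z_\sigma$ if and only if $\bigotimes_{i=0}^k\pi_i\circ\alpha_{g_i(n)}$ has a non-zero invariant vector. Let $L$ be the group of all operators $z\,l_0\otimes\cdots\otimes l_k$ with $l_i\in L_i$ and $z$ in the group $\T$ of unimodular scalars. Then $|L/\T|\le\nu^2$.

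Let $K\le L$ be the stabilizer of a non-zero vector. It meets $\T$ trivially, so $|K|\le\nu^2$. Thus every $l\in K$ satisfies $l^{\ell}=1$, where $\ell=(\nu^2)!$. Each coset of $\T$ contains at most $\ell$ solutions of this equation. So there are at most $R=2^{\nu^2\ell}$ such stabilizers.

For each stabilizer $K$, the set
\[
H_K=\{(l_0,\ldots,l_k):\ l_0\otimes\cdots\otimes l_k\in K\}
\]
is a subgroup of $L_0\times\cdots\times L_k$. The set $Z_\sigma$ is the union, over all $K$, of the relation sets defined by the homomorphisms $\pi_0,\ldots,\pi_k$, the sequences $g_0,\ldots,g_k$ and the subgroup $H_K$. This proves the claim.

\subsubsection{Convergence for matrix coefficients}\
\medskip

Write $A_N=\frac1N\sum_{n=1}^N\psi_n$ and $d_\sigma(N)=|Z_\sigma\cap[1,N]|/N$. Then $\sum_\sigma d_\sigma(N)\le\Delta$, and Fatou's lemma gives
\begin{equation}\label{summable}
\sum_\sigma\ld(Z_\sigma)\le\Delta .
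\end{equation}
Since $\|\psi_n\|_2\le1$, we obtain from \eqref{sup} that
\begin{equation}\label{bounds}
\|P_\sigma A_N\|_2\le d_\sigma(N),\qquad\|P_\sigma A_N\|_\infty\le\Delta\,d_\sigma(N).
\end{equation}
The constants in Theorem \ref{sml} do not depend on the homomorphisms or on the subgroup. So the claim and Theorem \ref{sml}(2) give, for all $\sigma$ and all $N\ge N_0$,
\begin{equation}\label{key}
d_\sigma(N)\le RB\,\ld(Z_\sigma)+R(\log N)^{-2}.
\end{equation}

Let $U_N$ be the sum of $P_\sigma A_N$ over those $\sigma$ for which $d_\sigma(N)\le2RB\,\ld(Z_\sigma)$, and put $V_N=A_N-U_N$. For all other $\sigma$, \eqref{key} gives $d_\sigma(N)\le2R(\log N)^{-2}$. By orthogonality and \eqref{bounds},
\begin{equation}\label{light}
\|V_N\|_2^2\le2R(\log N)^{-2}\sum_\sigma d_\sigma(N)\le2R\Delta(\log N)^{-2}.
\end{equation}

By Theorem \ref{norm} and \eqref{light}, $U_N$ converges in $L^2$. Each $E_\sigma$ is finite dimensional, so each $P_\sigma U_N$ converges uniformly. Moreover, by \eqref{bounds} and the definition of $U_N$,
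\[
\|P_\sigma U_N\|_\infty\le2RB\Delta\,\ld(Z_\sigma),
\]
and the right side is summable over $\sigma$ by \eqref{summable}. Hence $U_N=\sum_\sigma P_\sigma U_N$ converges uniformly. By Lemma \ref{lac}, $A_N$ converges almost everywhere.

\subsubsection{General functions}\
\medskip

By multilinearity, the theorem holds when each $f_i$ is a finite sum of matrix coefficients. Uniform approximation extends it to continuous functions.

Now let $\|f_i\|_\infty\le1$ and $\epsilon>0$. Choose continuous functions $f_i'$ with $\|f_i'\|_\infty\le1$ and $\|f_i-f_i'\|_2\le\epsilon$. Then
\[
\big|A_N(f_1,\ldots,f_k)-A_N(f_1',\ldots,f_k')\big|\le\sum_{i=1}^k\frac1N\sum_{n=1}^N|f_i-f_i'|\circ g_i(n).
\]
By Theorem \ref{max},
\[
\Big\|\limsup_{N,N'\to\infty}\big|A_N(f_1,\ldots,f_k)-A_{N'}(f_1,\ldots,f_k)\big|\Big\|_2\le2kC\epsilon .
\]
Since $\epsilon$ is arbitrary, the proof is complete. \qed

\subsection{Proof of Theorem \ref{pinsker}}\
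\medskip

By uniform approximation, we may assume that the $f_i$ are bounded by $1$ and measurable with respect to one finite partition $\xi$.

Since $\Gamma$ is finitely generated, torsion-free and nilpotent, it embeds in a group of unitriangular integer matrices \cite{Seg}. It also has a central series with infinite cyclic quotients, and hence a total order that is invariant under right multiplication. We fix such an embedding and such an order. The matrix entries of $g_i(n)$ and of $g_j(n)g_i(n)^{-1}$ are rational polynomials in $n$. Let $D'$ be a bound for their degrees.

Fix $\epsilon\in(0,1)$, and let $K\ni e$ be a finite set given by Theorem \ref{rw}.

\subsubsection{Choice of a modulus}\
\medskip

Let $p$ be a large prime, and let $\Lambda\le\Gamma$ be the kernel of reduction modulo $p$. It is a normal subgroup of finite index. If $p$ is large enough, then $\Lambda\cap K=\{e\}$ and the coset $\Lambda g_i(n)$ depends only on $n$ modulo $p$.

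Call a residue $a$ \emph{good} if $g_j(a)g_i(a)^{-1}\notin\Lambda K$ for all $i\ne j$. By non-degeneracy, each $g_jg_i^{-1}$ has a non-constant entry. For large $p$ this entry stays non-constant modulo $p$. So at most $k^2|K|D'$ residues are not good. We choose $p$ so large that this number is at most $\epsilon p$.

Fix a good residue $a$, and put
\[
c_i=g_i(a),\qquad S=\bigcup_{i=1}^k\Lambda c_i .
\]
The $k$ cosets are distinct, and $S$ is $K$-separated. Define
\[
W_i=\{\gamma\in Sc_i^{-1}:\gamma<e\},\qquad\G_i=\Pi\vee\xi_{W_i}.
\]
Because $\Lambda$ is normal, $Ss^{-1}=Sc_i^{-1}$ for every $s\in\Lambda c_i$. Therefore
\begin{equation}\label{past}
W_is=\{t\in S:t<s\}\qquad(s\in\Lambda c_i).
\end{equation}

\subsubsection{Claim: $\|\E(f_i|\G_i)-\E(f_i|\Pi)\|_2^2\le2k\epsilon$ for every $i$}\
\medskip

Let $\delta>0$. Choose finite sets $W_i'\subseteq W_i$ such that
\[
H(\xi|\Pi\vee\xi_{W_i'})\le H(\xi|\G_i)+\delta.
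\]
Let $(\Phi_l)$ be a left F{\o}lner sequence in $\Gamma$, and put $F=S\cap\Phi_l$. Each coset $\Lambda c_i$ contains a proportion $1/k+o(1)$ of $F$. All but $o(|F|)$ of the elements $s\in F\cap\Lambda c_i$ satisfy $W_i's\subseteq F$.

Apply the chain rule to $H(\xi_F|\Pi)$, listing $F$ in increasing order. By \eqref{past}, an element $s$ as above contributes at most $H(\xi|\G_i)+\delta$. Every other element contributes at most $H(\xi)$. We use Theorem \ref{rw} and let first $l\to\infty$ and then $\delta\to0$. This gives
\[
\frac1k\sum_{i=1}^kH(\xi|\G_i)\ge H(\xi|\Pi)-\epsilon .
\]
No term on the left exceeds $H(\xi|\Pi)$. Hence $H(\xi|\Pi)-H(\xi|\G_i)\le k\epsilon$ for every $i$. The claim now follows from Pinsker's inequality, applied to the conditional distributions of $\xi$ given $\G_i$ and given $\Pi$.

\subsubsection{Orthogonality}\
\medskip

Put $w_i=\E(f_i|\Pi)$ and $u_{i,a}=f_i-\E(f_i|\G_i)$. For $s\in S$ let $\F_s=\Pi\vee\xi_{\{t\in S:\,t<s\}}$. If $s\in\Lambda c_i$, then $\F_s=s^{-1}\G_i$ by \eqref{past}. Consequently $u_{i,a}\circ s$ has zero conditional expectation given $\F_s$, and it is $\F_t$-measurable for every $t\in S$ with $t>s$.

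Let $J\subseteq\{1,\ldots,k\}$ be non-empty. For $n\equiv a\pmod p$ put
\[
\psi_n=\prod_{i\in J}u_{i,a}\circ g_i(n)\prod_{i\notin J}w_i\circ g_i(n).
\]
Suppose that $n,n'\equiv a\pmod p$ and that $g_i(n)\ne g_i(n')$ for all $i\in J$. Then the $2|J|$ elements $g_i(n)$, $g_i(n')$ with $i\in J$ are distinct members of $S$. Let $s$ be the largest of them. Conditioning on $\F_s$ shows that $\int\psi_n\overline{\psi_{n'}}\,d\mu=0$.

Each $g_i$ has a non-constant entry. So for each $n$, the condition above fails for at most $kD'$ values of $n'$. Hence
\[
\Big\|\frac1N\sum_{\substack{1\le n\le N\\ n\equiv a\ (p)}}\psi_n\Big\|_2^2=O(1/N).
\]
By Lemma \ref{lac}, these averages tend to zero almost everywhere.

\subsubsection{Conclusion}\
\medskip

The difference in Theorem \ref{pinsker} is the sum, over non-empty $J$, of the averages
\[
A_N^J=\frac1N\sum_{n=1}^N\prod_{i\in J}(f_i-w_i)\circ g_i(n)\prod_{i\notin J}w_i\circ g_i(n).
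\]
On each good class $a$, replace $f_i-w_i$ by $u_{i,a}$ for $i\in J$. Put $v_{i,a}=|f_i-w_i-u_{i,a}|$. By the claim, $\|v_{i,a}\|_2\le\sqrt{2k\epsilon}$. All the factors are bounded by $2$, so the previous step gives, almost everywhere,
\[
\limsup_N|A_N^J|\le2^k\epsilon+\frac{2^k}{p}\sum_{a\text{ good}}\ \sum_{i\in J}\ \sup_M\frac1M\sum_{m=1}^Mv_{i,a}\circ g_i(a+pm).
\]
The constant $C$ in Theorem \ref{max} can be taken the same for all the sequences $m\mapsto g_i(a+pm)$, independently of $a$ and $p$. Therefore
\[
\Big\|\limsup_N|A_N^J|\Big\|_2\le2^k\epsilon+2^kkC\sqrt{2k\epsilon}.
\]
Letting $\epsilon\to0$ completes the proof. \qed

\subsection{Proof of Corollary \ref{cor}}\
\medskip

We may assume that $\mu$ is not a point mass. Every $T\ne e$ is weakly mixing, so it has infinite order and its set of fixed points is null. Thus $\Gamma$ is torsion-free and the action is free and ergodic.

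By Theorem \ref{pinsker}, it is enough to prove almost everywhere convergence for $\Pi$-measurable functions. For these it follows from Theorem \ref{main}, after lifting the functions to the algebraic system. Theorem \ref{norm} identifies the limit. For the last assertion, apply the result to all tuples from a countable dense subset of $C(X)$. \qed

\end{document}
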